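\documentclass[a4paper,11pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{perron}{Perron's theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\clin}{c_{\mathrm{lin}}}

\title{Pulled or pushed travelling fronts as limits of half-line
minimizers for parabolic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the system
\[
u_t=-\nabla V(u)+u_{xx}
\]
with a coercive potential $V$, Oliver-Bonafoux and Risler showed that each
critical point lying above the minimum level of $V$ is invaded by a pulled or
pushed front, moving at least at the linear spreading speed. This note gives a
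short proof of their theorem. A weighted energy is minimized on a half-line,
the minimizers are centred at a weighted maximum, and the front is their limit
as the speed tends to a threshold. One argument covers pulled and pushed
fronts. It uses no earlier existence result for fronts, no parabolic dynamics
and no perturbation of the potential, and the only coercivity it needs is that
$V$ tends to $+\infty$ at infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{System}

This note is concerned with the parabolic system
\begin{equation}\label{pde}
u_t=-\nabla V(u)+u_{xx},\qquad x\in\R,\quad u(x,t)\in\R^d,
\end{equation}
for a potential $V:\R^d\to\R$ of class $C^2$ such that
\begin{equation}\tag{$\mathrm{H}_{\mathrm{coerc}}$}\label{coerc}
V(u)\to+\infty\quad\text{as}\quad |u|\to+\infty .
\end{equation}
The condition used in \cite{OBR}, namely
$\liminf_{|u|\to\infty}u\cdot\nabla V(u)/|u|^2>0$, implies \eqref{coerc} by
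integration along rays. The state to be invaded is a critical point at which
$V$ is not minimal. After a translation in $\R^d$ and the addition of a
constant to $V$, this reads
\begin{equation}\tag{$\mathrm{H}_{\mathrm{crit}}$}\label{crit}
V(0)=0,\qquad \nabla V(0)=0,\qquad m:=-\min_{\R^d}V>0 .
\end{equation}
The terminology of the next three subsections is that of \cite{OBR}.

\subsection{Travelling fronts}

For $c>0$, the function $(x,t)\mapsto\phi(x-ct)$ solves \eqref{pde} exactly
when its \emph{profile} $\phi$ solves
\begin{equation}\label{ode}
\phi''+c\phi'=\nabla V(\phi).
\end{equation}

\begin{definition}[front invading $0$]
Such a function is a \emph{travelling front invading $0$ at the speed $c$} if
$\phi:\R\to\R^d$ is bounded, is not constant, and tends to $0$ at $+\infty$.
\end{definition}

\subsection{Linearization and linear spreading speed}

Let $\mathfrak{u}_1,\dots,\mathfrak{u}_d$ be an orthonormal basis of
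eigenvectors of $D^2V(0)$, with eigenvalues $\mu_1\le\dots\le\mu_d$. When
\eqref{ode} is written as a first order system, its linearization at the
origin has the eigenvalues $-\lambda_{j,\pm}$, where
\begin{equation}\label{rates}
\lambda_{j,\pm}=\frac c2\pm\sqrt{\frac{c^2}{4}+\mu_j}\,,\qquad 1\le j\le d .
\end{equation}

\begin{definition}[linear spreading speed]
The \emph{linear spreading speed} of the critical point $0$ is
$\clin=2\sqrt{\max(-\mu_1,0)}$.
\end{definition}

If $c\ge\clin$, all the decay rates \eqref{rates} are real, and none of them
equals $c/2$ unless $c=\clin$.

\subsection{Pushed and pulled fronts}

\begin{definition}[steepness, pushed front, pulled front]
A front invading $0$ at the speed $c$ has \emph{steepness} $\lambda$ if its
profile satisfies
\[
\xi^{-1}\ln|\phi(\xi)|\to-\lambda\quad\text{as}\quad\xi\to+\infty .
\]
It is \emph{pushed} if $\lambda>c/2$, and \emph{pulled} if $\lambda=c/2$ and
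$c=\clin$.
\end{definition}

The notion of steepness rests on the following classical fact, see
\cite[Chapter~IV, Theorem~5]{Coppel}. Apart from basic analysis, it is the only
result used here without proof, and it enters only after the front has been
constructed.

\begin{perron}
Let $M$ be a real $N\times N$ matrix, and let
$\Phi:[0,+\infty)\to\R^N\setminus\{0\}$ be a $C^1$ function such that
$|\Phi'(\xi)-M\Phi(\xi)|=o(|\Phi(\xi)|)$ as $\xi\to+\infty$. Then
$\xi^{-1}\ln|\Phi(\xi)|$ converges, as $\xi\to+\infty$, to the real part of an
eigenvalue of $M$.
\end{perron}

\subsection{Main result}

The statement below is \cite[Theorem~1]{OBR}, with coercivity understood in the
weaker sense \eqref{coerc}. The definitions above are transferred to an
arbitrary critical point by translation.

\begin{theorem}\label{thm}
Let $V\in C^2(\R^d,\R)$ satisfy \eqref{coerc}, and let $e$ be a critical point
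of $V$ with $V(e)>\min V$. Then $e$ is invaded by a travelling front of one of
the following two kinds:
\begin{itemize}
\item a pulled front, whose speed is the linear spreading speed of $e$;
\item a pushed front, whose speed is at least the linear spreading speed
of $e$.
\end{itemize}
\end{theorem}

\subsection{Idea of the proof and bibliographical comments}

Fronts invading a local minimum point were obtained by Risler \cite{Risler} and
by Alikakos and Katzourakis \cite{AK}. For more general critical points, Lucia,
Muratov and Novaga \cite{LMN} and Oliver-Bonafoux and Risler \cite{OBRpushed}
obtained pushed fronts under a hypothesis which makes the invasion faster than
$\clin$.

To my knowledge, the only earlier proof of the full statement is that of
\cite{OBR}. It has two cases. The first is settled by
\cite[Theorem~2]{OBRpushed}, a consequence of a global convergence theorem for
\eqref{pde}. In the second, the same result is applied to a family of perturbed
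potentials. The resulting fronts are followed across a discontinuous potential
barrier, which appears after rescaling, and then along an invariant cone.

The present proof works with solutions of \eqref{ode} on $(-\infty,0]$ which
vanish at the endpoint. On this half-line the weighted energy is bounded from
below at every positive speed, whatever the nature of the critical point, and it
has a minimizer. Let $c_*$ be the supremum of the speeds at which the minimum is
negative, and let $\alpha$ be slightly less than $c_*/2$. Take nonzero
minimizers $w$ at speeds tending to $c_*$, and centre each one at a maximum
point of $e^{\alpha\xi}|w(\xi)|$. Their limit is $O(e^{-\alpha\xi})$ by
construction, so only two things need checking.
\begin{enumerate}
\item The limit is not zero. This holds because $\alpha$ is not a decay rate of
the linearized system.
\item The endpoint of the half-line recedes to $+\infty$. This holds because
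the energy is nonnegative at the speed $c_*$.
\end{enumerate}

The ingredients have precedents. The weighted energy goes back to Fife and
McLeod \cite{FM}, and its systematic use to Muratov \cite{Muratov}. The
threshold $c_*$ is the half-line counterpart of the speeds defined in
\cite{LMN,AK,OBRpushed}. The bounds on it in Lemma~\ref{lem:speed} are known on
the whole line \cite{OBRpushed}, and versions of identity \eqref{energy} appear
in \cite{Muratov,AK}. The closest method is that of \cite{AK}, where the energy
is minimized under a constraint which is then removed at the right speed.
Half-line profiles vanishing at the endpoint are known as \emph{semi-waves} in
free boundary problems, and their relation to travelling waves is established
for scalar equations and for cooperative systems, see \cite{DL,DN}. Finally,
normalizing at a weighted maximum in order to reach a contradiction with a
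linear equation is a standard way of proving weighted estimates, see for
instance \cite{PR}. The contribution of this note is the observation that this
normalization, applied to half-line minimizers, gives the whole of
Theorem~\ref{thm}.

\section{Preliminaries: energy on a half-line and threshold speed}

From now on $V$ satisfies \eqref{coerc} and \eqref{crit}. Let $X$ be the set of
functions $w:(-\infty,0]\to\R^d$ which belong to $H^1((-T,0),\R^d)$ for every
$T>0$ and satisfy $w(0)=0$. For $c>0$ and $w\in X$, let
\[
\E_c[w]=\int_{-\infty}^0e^{c\xi}\Bigl(\frac12|w'|^2+V(w)\Bigr)\,d\xi
\ \in\ [-m/c,+\infty].
\]

\begin{definition}[threshold speed]
Let $\C$ be the set of speeds $c>0$ such that $\E_c[w]<0$ for some $w\in X$.
The \emph{threshold speed} is $c_*=\sup\C$.
\end{definition}

\begin{lemma}[properties of the threshold speed]\label{lem:speed}
The set $\C$ is nonempty and bounded, so that $0<c_*<+\infty$. Moreover
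$c_*\ge\clin$, and $\E_{c_*}[w]\ge0$ for every $w\in X$.
\end{lemma}

\begin{proof}
If $V(u_-)=-m$ and $w(\xi)=\min(-\xi,1)\,u_-$, then
$\E_c[w]=-me^{-c}/c+O(1)$ as $c\to0$. Hence $\C$ is nonempty.

For $w\in X$ and $T>0$, an integration by parts gives
\begin{equation}\label{poincare}
\int_{-T}^0e^{c\xi}\Bigl(|w'|^2-\frac{c^2}{4}|w|^2\Bigr)\,d\xi
=\int_{-T}^0\bigl|(e^{c\xi/2}w)'\bigr|^2\,d\xi+\frac c2e^{-cT}|w(-T)|^2 .
\end{equation}
Since $V$ is bounded from below and is $O(|u|^2)$ near $0$, the inequality
$V(u)\ge-c^2|u|^2/8$ holds on $\R^d$ for all large $c$. For such $c$,
\eqref{poincare} with $T\to+\infty$ shows that $\E_c\ge0$ on $X$. Hence $\C$ is
bounded.

Suppose that $0<c<\clin$, so that $c^2/4+\mu_1<0$. Let
$w(\xi)=e^{-c\xi/2}\sin(\pi\xi/T)\,\mathfrak{u}_1$ on $[-T,0]$, and $w=0$ on
$(-\infty,-T]$. By Taylor's formula and \eqref{poincare},
\[
\lim_{\varepsilon\to0}\frac{\E_c[\varepsilon w]}{\varepsilon^2}
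=\frac12\int_{-T}^0e^{c\xi}\bigl(|w'|^2+\mu_1|w|^2\bigr)\,d\xi
=\frac T4\Bigl(\frac{\pi^2}{T^2}+\frac{c^2}{4}+\mu_1\Bigr),
\]
which is negative for large $T$. Thus $c\in\C$, and $c_*\ge\clin$.

Finally, if $\E_c[w]<0$, then $\E_{c'}[w]\to\E_c[w]$ as $c'$ decreases to $c$.
This follows from dominated convergence, because $e^{c'\xi}\le e^{c\xi}$ for
$\xi\le0$. So $\C$ has no largest element, and $c_*\notin\C$.
\end{proof}

Consider a solution $\phi$ of \eqref{ode} on an interval $I$ which is unbounded
to the left. It is said to have \emph{finite energy at $-\infty$} if
$e^{c\xi}\bigl(\frac12|\phi'|^2+V(\phi)\bigr)$ is integrable near $-\infty$.

\begin{lemma}[solutions with finite energy at $-\infty$]\label{lem:identities}
For such a solution and for every $\xi\in I$,
\begin{align}
V(\phi(\xi))-\frac12|\phi'(\xi)|^2
&=c\int_{-\infty}^\xi e^{c(s-\xi)}
\Bigl(\frac12|\phi'(s)|^2+V(\phi(s))\Bigr)\,ds,\label{energy}\\
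|\phi'(\xi)|&\le\int_{-\infty}^\xi e^{c(s-\xi)}\,|\nabla V(\phi(s))|\,ds.
\label{derivative}
\end{align}
\end{lemma}

\begin{proof}
System \eqref{ode} gives
\[
\Bigl[e^{cs}\Bigl(V(\phi)-\frac12|\phi'|^2\Bigr)\Bigr]'
=c\,e^{cs}\Bigl(\frac12|\phi'|^2+V(\phi)\Bigr)
\qquad\text{and}\qquad
(e^{cs}\phi')'=e^{cs}\nabla V(\phi).
\]
Since $V\ge-m$, the function $e^{cs}(|\phi'|^2+|V(\phi)|)$ is integrable near
$-\infty$, so it tends to $0$ along some sequence $s_k\to-\infty$. Integrate
both equalities over $[s_k,\xi]$. The boundary terms at $s_k$ tend to $0$, and
the conclusions follow.
\end{proof}

\section{Proof}

\subsection{Minimizers below the threshold speed}

\begin{lemma}[existence and boundedness of minimizers]\label{lem:min}
For every $c\in\C$, system \eqref{ode} has a solution $w\in X$ which is not
identically zero, has finite energy at $-\infty$, and satisfies
\[
\sup_{\xi\le0}|w(\xi)|\le
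R(c):=\sqrt{m/c}+\max\bigl\{|u|:V(u)\le m/(2c)\bigr\}.
\]
\end{lemma}

The quantity $R(c)$ is finite by \eqref{coerc}, and is nonincreasing in $c$.

\begin{proof}
Take a minimizing sequence for $\E_c$ in $X$. Its elements vanish at $0$ and
$V\ge-m$, so it is bounded in $H^1((-T,0),\R^d)$ for each $T$. A subsequence
converges to some $w\in X$, weakly in each of these spaces and locally
uniformly. The quantity $\E_c[w]+m/c$ is the integral of the nonnegative
function $e^{c\xi}(\frac12|w'|^2+V(w)+m)$. Lower semicontinuity on $[-T,0]$,
followed by $T\to+\infty$, therefore shows that $w$ is a minimizer. Since
$c\in\C$, we have $\E_c[w]<0$, so $w\not\equiv0$. The Euler--Lagrange equation
is $(e^{c\xi}w')'=e^{c\xi}\nabla V(w)$, so $w$ is a $C^2$ solution of
\eqref{ode} on $(-\infty,0]$.

Let $h=V(w)-\frac12|w'|^2$. Then $h'=c|w'|^2$ and $h(0)\le0$, while $h\ge-m$ by
\eqref{energy}. Consequently
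\[
V(w)\le\frac12|w'|^2\qquad\text{and}\qquad
\int_{-\infty}^0|w'|^2\,d\xi\le\frac mc .
\]
For each $\xi\le0$, there is thus a point $s\in[\xi-1,\xi]$ where
$|w'(s)|^2\le m/c$, and so $V(w(s))\le m/(2c)$. The Cauchy--Schwarz inequality
gives $|w(\xi)-w(s)|\le\sqrt{m/c}$. Hence $|w(\xi)|\le R(c)$.
\end{proof}

\subsection{Solutions at the threshold speed}

The next lemma will prevent the limit of these minimizers from reaching $0$ at
a finite point.

\begin{lemma}[bound on the logarithmic derivative]\label{lem:log}
Let $\ell\in\R\cup\{+\infty\}$, and let $\phi$ be a bounded solution of
\eqref{ode} on $(-\infty,\ell)$, for $c=c_*$, with finite energy at $-\infty$.
Then there is a constant $C$ such that $|\phi'|\le C|\phi|$ on
$(-\infty,\ell)$.
\end{lemma}

\begin{proof}
Fix $\xi<\ell$, write $u=\phi(\xi)$, and define $w\in X$ by
\[
w(s)=\phi(\xi+1+s)\quad\text{for } s\le-1,\qquad
w(s)=-su\quad\text{for } -1\le s\le0 .
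\]
By Lemma~\ref{lem:speed} and identity \eqref{energy},
\[
0\le\E_{c_*}[w]
=\frac{e^{-c_*}}{c_*}\Bigl(V(u)-\frac12|\phi'(\xi)|^2\Bigr)
+\int_{-1}^0e^{c_*s}\Bigl(\frac12|u|^2+V(-su)\Bigr)\,ds .
\]
On the ball $|v|\le\sup|\phi|$, the quantity $|V(v)|$ is at most a constant
times $|v|^2$. Hence $|\phi'(\xi)|^2\le C^2|u|^2$, with $C$ independent
of $\xi$.
\end{proof}

\subsection{Limit of a sequence of minimizers}

\subsubsection{Centring and normalization}

In what follows the rates $\lambda_{j,\pm}$ of \eqref{rates} are taken at
$c=c_*$. They are real because $c_*\ge\clin$. As there are finitely many of
them, we can fix $\alpha\in(0,c_*/2)$ such that
\begin{equation}\label{gap}
\text{none of the rates $\lambda_{j,\pm}$ lies in $[\alpha,c_*/2)$.}
\end{equation}
Choose speeds $c_n\in\C$ with $c_n\ge2\alpha$ and $c_n\to c_*$, and let $w_n$
be the corresponding solutions given by Lemma~\ref{lem:min}. They are all
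bounded by $R:=R(2\alpha)$. Let $K$ be such that $|\nabla V(u)|\le K|u|$ for
$|u|\le R$.

The function $e^{\alpha\xi}|w_n(\xi)|$ vanishes at $0$ and tends to $0$ at
$-\infty$, so it attains a positive maximum at some point $-\ell_n<0$. Let
\[
a_n=|w_n(-\ell_n)|\in(0,R],\qquad
\psi_n(\xi)=
\begin{cases}
w_n(\xi-\ell_n)/a_n&\text{if }\xi\le\ell_n,\\
0&\text{if }\xi\ge\ell_n.
\end{cases}
\]
The function $\psi_n$ is continuous on $\R$, and for $\xi\ne\ell_n$,
\begin{equation}\label{bounds}
|\psi_n(0)|=1,\qquad |\psi_n(\xi)|\le e^{-\alpha\xi},\qquad
|\psi_n'(\xi)|\le\frac K\alpha\,e^{-\alpha\xi}.
\end{equation}
The first two properties come from the choice of $\ell_n$ and $a_n$. The third
follows from \eqref{derivative}, which gives, for $\xi<\ell_n$,
\[
|\psi_n'(\xi)|\le K\int_{-\infty}^\xi e^{c_n(s-\xi)}e^{-\alpha s}\,ds
=\frac{K}{c_n-\alpha}\,e^{-\alpha\xi}.
\]

By the Arzel\`a--Ascoli theorem, along a subsequence,
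\[
a_n\to a\in[0,R],\qquad \ell_n\to\ell\in[0,+\infty],\qquad
\psi_n\to\psi\ \text{ locally uniformly on $\R$}.
\]
The limit $\psi$ is continuous, $|\psi(0)|=1$, and
\begin{equation}\label{endpoint}
\psi(\ell)=0\quad\text{if $\ell$ is finite.}
\end{equation}
In particular $\ell>0$. On $(-\infty,\ell_n)$ we have
$\psi_n''+c_n\psi_n'=\nabla V(a_n\psi_n)/a_n$, and the right-hand side converges
locally uniformly. Therefore, on $(-\infty,\ell)$,
\begin{equation}\label{limit}
\psi''+c_*\psi'=
\begin{cases}
\nabla V(a\psi)/a&\text{if }a>0,\\
D^2V(0)\,\psi&\text{if }a=0,
\end{cases}
\end{equation}
in the sense of distributions and hence classically. On this interval $\psi$
inherits the bounds \eqref{bounds}.

\subsubsection{Non-vanishing of the limit}

\begin{lemma}[positive limit amplitude]\label{lem:amplitude}
The quantity $a$ is positive.
\end{lemma}

\begin{proof}
Suppose that $a=0$. Choose $j$ such that the component
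$y=\psi\cdot\mathfrak{u}_j$ satisfies $y(0)\ne0$. By \eqref{limit},
$y''+c_*y'=\mu_jy$ on $(-\infty,\ell)$. So, on this interval,
\[
y(\xi)=Ae^{-\lambda_{j,-}\xi}+Be^{-\lambda_{j,+}\xi}
\]
for some constants $A$ and $B$, the last term being replaced by
$B\xi e^{-\lambda_{j,+}\xi}$ if the two rates coincide. Since
$\lambda_{j,+}\ge c_*/2>\alpha$, the bound $|y(\xi)|\le e^{-\alpha\xi}$ as
$\xi\to-\infty$ forces $B=0$. Thus $y(\xi)=y(0)e^{-\lambda_{j,-}\xi}$.

This exponential has no zero, so $\ell=+\infty$ by \eqref{endpoint}. The
inequality $|y(0)|e^{-\lambda_{j,-}\xi}\le e^{-\alpha\xi}$ then holds on the
whole of $\R$. This requires $\lambda_{j,-}=\alpha$, which contradicts
\eqref{gap}.
\end{proof}

\subsubsection{The limit is a pulled or pushed front}

Let $\phi=a\psi$. By Lemma~\ref{lem:amplitude} and \eqref{limit}, $\phi$ solves
\eqref{ode} on $(-\infty,\ell)$ for $c=c_*$, and
\begin{equation}\label{phi}
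|\phi(0)|=a>0,\qquad |\phi(\xi)|\le\min\bigl(R,\,ae^{-\alpha\xi}\bigr).
\end{equation}
It has finite energy at $-\infty$, because it is bounded,
$\phi'(\xi)=O(e^{-\alpha\xi})$, and $2\alpha<c_*$. Lemma~\ref{lem:log} gives
$|\phi'|\le C|\phi|$, and so
\[
|\phi(\xi)|\ge ae^{-C\xi}\quad\text{for}\quad 0\le\xi<\ell .
\]
In view of \eqref{endpoint}, $\ell=+\infty$. By \eqref{phi}, $\phi$ is therefore
the profile of a front invading $0$ at the speed $c_*\ge\clin$.

It remains to identify its steepness. The function $\Phi=(\phi,\phi')$ does not
vanish on $[0,+\infty)$. It solves the linearized first order system up to the
error $\bigl(0,\nabla V(\phi)-D^2V(0)\phi\bigr)$, which is $o(|\Phi|)$ at
$+\infty$. By Perron's theorem, $\xi^{-1}\ln|\Phi(\xi)|\to-\lambda$, where
$\lambda$ is one of the rates $\lambda_{j,\pm}$. Since
$|\phi|\le|\Phi|\le(1+C)|\phi|$, the front has steepness $\lambda$.

By \eqref{phi} we have $\lambda\ge\alpha$, and then $\lambda\ge c_*/2$ by
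\eqref{gap}. If $\lambda>c_*/2$, the front is pushed. If $\lambda=c_*/2$, then
$\mu_j=-c_*^2/4$ for some $j$, so that $\clin\ge c_*$. In this case $c_*=\clin$
and the front is pulled. This completes the proof of Theorem~\ref{thm}.\qed

\end{document}
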